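# The Coulomb–hyperbolic Fock map on full eigenspaces, at every nonzero complex energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohr proved that Fock's map intertwines the Poisson operators of the Coulomb Hamiltonian and of hyperbolic space, for positive energy and $L^2$ boundary data. We extend the map to every nonzero complex energy and every solution of exponential type, and we determine its range exactly. It is an isomorphism from the solutions of an explicit exponential type onto *all* eigenfunctions on a geodesic ball, or on the whole of hyperbolic space. It has an explicit inverse, and it intertwines the Poisson operators on hyperfunctions. At positive energy it is unitary for weighted $L^2$ norms of the solutions themselves. The isomorphism and the unitarity also hold on arbitrary metric cones.

## 1. Introduction

Fix $d\ge2$, $k\in\mathbb C\setminus\{0\}$ and $\lambda\in\mathbb C$. Put $\rho=\frac{d-1}2$ and $\sigma=\rho-i\lambda$. We compare the equations
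$$-\Delta\psi-\frac{2k\lambda}{|x|}\psi=k^2\psi\quad\text{on }\mathbb R^d,\tag{C}$$
$$-\Delta_{\mathbb H^d}F=(\rho^2+\lambda^2)F\quad\text{on }\mathbb H^d.\tag{H}$$
The Hamiltonian $-\frac{\hbar^2}2\Delta\mp|x|^{-1}$ at energy $E\ne0$ is the case $k^2=2E/\hbar^2$, $k\lambda=\pm\hbar^{-2}$. A *Coulomb solution* is a smooth solution of (C) on $\mathbb R^d\setminus\{0\}$ that is bounded near $0$.

We use the ball model $\{|u|<1\}$ of $\mathbb H^d$. The distance $t$ to the origin satisfies $|u|=\tanh(t/2)$. Let $B_R=\{t<R\}$, so that $B_\infty=\mathbb H^d$. The sphere $S=\mathbb S^{d-1}$ carries its probability measure, $\|\cdot\|$ is the norm of $L^2(S)$, and $|S|$ is the usual area.

With $M={}_1F_1$, the plane waves are
$$\psi_\theta(x)=e^{ikx\cdot\theta}M\big(i\lambda,\rho,ik(|x|-x\cdot\theta)\big),\qquad e_\theta(u)=\Big(\frac{1-|u|^2}{|u-\theta|^2}\Big)^{\sigma},\qquad\theta\in S.$$
The Poisson operators are $P_Cf=\int_S\psi_\theta f(\theta)\,d\theta$ and $P_Hf=\int_Se_\theta f(\theta)\,d\theta$. Both kernels are real-analytic in $\theta$, so $f$ may be a hyperfunction, that is, an analytic functional on $S$.

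### 1.1. Previous results

The correspondence between (C) and (H) goes back to Fock [F], Bander–Itzykson [BI] and Perelomov–Popov [PP]. The strongest rigorous version I know is due to Lohr [Lo, Theorems 1.1 and 1.7]. For real nonzero $k$ and $\lambda$, he defines $\mathcal V$ by a Fourier transform followed by a restriction, a weight and, in the attractive case, an inversion. Up to normalization, he proves
$$\mathcal VP_Cf=P_Hf\qquad(f\in L^2(S)).$$
Thus $\mathcal V$ is unitary from $P_CL^2$ onto $P_HL^2$, when both spaces are given the norm $\|f\|$. The target is only a dense subspace of the eigenspace, and the inverse is defined through the boundary data. In [Lo, §1.4] he proposes the extensions to hyperfunctions and to complex $\lambda$ as future work.

The following results concern the two sides separately.

- If $\sigma\notin-\mathbb N_0$, then $P_H$ maps hyperfunctions onto all solutions of (H) (Helgason [He], Minemura [Mi]). Distributions and $L^2$ data were treated by Lewis [Le] and Strichartz [St].
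- For the Helmholtz equation ($\lambda=0$), representation theorems are due to Agmon–Hörmander [AH] and Agmon [A]. Gâtel–Yafaev [GY] treat long-range potentials at positive energy, at the level of $L^2$ data.
- For $d=3$, Higson–Subag [HS] study the rotation-finite solutions of (C) at complex energies as a family of Harish-Chandra modules.

### 1.2. Results

For $\tau\ge0$, let $\mathcal C_\tau$ be the space of Coulomb solutions for which all the norms $\sup_xe^{-\tau'|x|}|\psi(x)|$, $\tau'>\tau$, are finite. These norms define its topology. Let $\mathcal E_R$ be the space of all solutions of (H) on $B_R$, with the topology of locally uniform convergence. Set
$$\tau(R)=\sqrt{(\operatorname{Im}k)^2+\frac{|k|^2}{\sinh^2R}},\qquad\tau(\infty)=|\operatorname{Im}k|.$$

For $p\notin[-ik,ik]$, let $w(p)$ be the solution of $p=\frac{ik}2(w+w^{-1})$ with $|w|<1$. If also $p\notin(-\infty,0]$, put
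$$G(p)=p^{-\rho}(1-ik/p)^{-(\rho+i\lambda)/2}(1+ik/p)^{-(\rho-i\lambda)/2},$$
with principal powers. For $0<b<1$, let $\gamma_b$ be the following contour. It comes from $-\infty$ along the lower side of the negative axis, goes counterclockwise around the ellipse $|w(p)|=b$, and returns along the upper side.

**Theorem 1.** For all $k\ne0$, $\lambda\in\mathbb C$ and $0<R\le\infty$ there is a topological isomorphism
$$\mathcal V:\mathcal C_{\tau(R)}\longrightarrow\mathcal E_R$$
with the following properties, where $F=\mathcal V\psi$ and $\omega\in S$.

(a) The function $w\mapsto F(w\omega)$ extends holomorphically to $|w|<\tanh(R/2)$, and
$$\frac1{\Gamma(\rho)}\int_0^\infty e^{-pr}\psi(r\omega)\,r^{\rho-1}dr=G(p)\,F(w(p)\omega)\qquad(\operatorname{Re}p>\tau(R)).\tag{1}$$

(b) For $r>0$ and $0<b<\tanh(R/2)$,
$$\psi(r\omega)=\frac{\Gamma(\rho)r^{1-\rho}}{2\pi i}\int_{\gamma_b}e^{pr}G(p)F(w(p)\omega)\,dp.\tag{2}$$

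(c) Let $R=\infty$. Then $|\psi(x)|\le C(1+|x|)^me^{|\operatorname{Im}k||x|}$ for some $C,m$ if and only if $|F(u)|\le C(1-|u|)^{-m}$ for some $C,m$.

Formula (1) determines $\mathcal V$ and does not depend on $R$. So the constant $\tau(R)$ is sharp: a solution of exponential type lies in $\mathcal C_{\tau(R)}$ exactly when its image continues to a solution on $B_R$.

**Theorem 2.** Let $k\ne0$ and $\lambda\in\mathbb C$.

(a) For every hyperfunction $f$ on $S$, we have $P_Cf\in\mathcal C_{|\operatorname{Im}k|}$ and $\mathcal VP_Cf=P_Hf$.

(b) If $\sigma\notin-\mathbb N_0$, then $P_C$ is a bijection from the hyperfunctions onto $\mathcal C_{|\operatorname{Im}k|}$. It maps the distributions onto the solutions satisfying the bound in Theorem 1(c). If $\sigma\in-\mathbb N_0$, then $P_C$ has finite rank.

(c) Define the Runge–Lenz operators and the hyperbolic boost fields by
$$A_j=-x_j\Delta+(x\cdot\nabla+\rho)\partial_j-k\lambda\frac{x_j}{|x|},\qquad X_j=\frac{1+|u|^2}2\partial_{j}-u_j\,u\cdot\nabla.$$
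Then $A_j$ preserves $\mathcal C_{\tau(R)}$, and $\mathcal VA_j=ikX_j\mathcal V$.

Parts (a) and (b) carry out both extensions proposed by Lohr. For the attractive Hamiltonian, the values $\sigma\in-\mathbb N_0$ correspond to the bound-state energies. Theorem 1 holds at those values too. By (c), the operators $A_j/(ik)$ are the boost generators of a representation of $SO_0(1,d)$ on $\mathcal C_{|\operatorname{Im}k|}$.

The next theorem identifies $\mathcal V$ with Fock's map. Put $c_d=(4\pi)^\rho\Gamma(\rho)$.

**Theorem 3.** Let $k>0$, $\lambda\in\mathbb C$, $\psi\in\mathcal C_0$ and $F=\mathcal V\psi$. Then $\hat\psi(\xi)=\lim_{s\downarrow0}\int\psi(x)e^{-s|x|-ix\cdot\xi}dx$ exists locally uniformly on $\{|\xi|\ne k\}$, and
$$\hat\psi(\xi)=\frac{2k\lambda c_d}{\big||\xi|^2-k^2\big|^{\frac{d+1}2}}\times\begin{cases}F(k\xi/|\xi|^2),&|\xi|>k,\\-e^{-\pi\lambda}F(\xi/k),&|\xi|<k.\end{cases}$$

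For polynomially bounded $\psi$, this limit is the distributional Fourier transform off the sphere $|\xi|=k$. The two lines are then Lohr's attractive and repulsive maps, up to constant factors.

To state unitarity, let $k>0$ and $\kappa=\Gamma(\rho)^2/(2\pi k^{d-1})$. For $0<t<R<\infty$ put $s=k/\sinh R$ and
$$\zeta_\pm(t)=k\coth t\pm\sqrt{\frac{k^2}{\sinh^2t}-s^2},\qquad m_R(t)=\sum_\pm|\zeta_\pm'(t)|\,e^{-2(\operatorname{Re}\lambda)\arg\left((s+ik)^2+\zeta_\pm(t)^2\right)}.$$

**Theorem 4.** Let $k>0$.

(a) Let $\lambda\in\mathbb C$, $0<R<\infty$ and $s=k/\sinh R$. For every $\psi\in\mathcal C_s$ we have, in $[0,\infty]$,
$$\int_{\mathbb R^d}|\psi|^2\,\frac{e^{-2s|x|}}{|x|^2}\,dx=\kappa\int_{B_R}|\mathcal V\psi|^2\,m_R\,dV.\tag{3}$$
The map $\mathcal V$ is unitary from the Hilbert space of all Coulomb solutions in $L^2(e^{-2s|x|}|x|^{-2}dx)$ onto $\mathcal E_R\cap L^2(\kappa m_R\,dV)$.

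(b) Let $\lambda\in\mathbb R\setminus\{0\}$ and $\psi=P_Cf\in\mathcal C_0$. Put $\|f\|=\infty$ if $f\notin L^2$. Then
$$\lim_{L\to\infty}\frac1L\int_{|x|<L}|\psi|^2dx=\kappa\lambda(1-e^{-2\pi\lambda})\lim_{L\to\infty}\frac1L\int_{B_L}|\mathcal V\psi|^2dV=\frac{2|S|\,\Gamma(2\rho)^2e^{-\pi\lambda}}{(2k)^{d-1}|\Gamma(\sigma)|^2}\|f\|^2.\tag{4}$$

Part (b) locates Lohr's Hilbert spaces inside ours. On each side separately it is a result of the known type [St, GY], and we include a short proof that also works on cones.

For the last theorem, let $D\ge0$ be a self-adjoint Laplace-type operator with smooth coefficients, acting on a Hermitian bundle over a closed Riemannian manifold $\Sigma$ of dimension $d-1$. In the polar forms of (C) and (H), replace $(S,-\Delta_S)$ by $(\Sigma,D)$. Require solutions of both equations to be bounded near the tip. Give $\mathcal E_R$ the supremum norms over $\{0<t\le R'\}$, $R'<R$.

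**Theorem 5.** Theorem 1, Theorem 4(a), and the first equality of (4) for $\psi\in\mathcal C_0$ all hold in this setting. Here $F(w\omega)$ is holomorphic on the universal cover of the punctured disc, and (1) and (2) use the branch
$$\log w(p)=\log(ik/2)-\log p+\log(1+w(p)^2).\tag{5}$$

This relates the Coulomb operator on any cone $dr^2+r^2g$ to the Laplacian of $dt^2+\sinh^2t\,g$. It also allows nonnegative inverse-square potentials, Aharonov–Bohm fluxes and monopoles. In particular, the correspondence does not require the Runge–Lenz symmetry.

**Method.** The main observation is that Fock's map is a Laplace transform along each ray, formula (1). Identities for a single partial wave, such as (8) below, are classical (compare [GR, 7.621]). So are integrals of the type (16) (compare Nordsieck [N]). Inversion on an ellipse follows the Borel–Pólya theory of functions of exponential type. The theorems come from combining these tools with two-sided estimates that are uniform in the angular momentum.

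## 2. Radial solutions

Write $L^2(S)=\bigoplus_{\ell\in\Lambda}\mathcal H_\ell$, where $-\Delta_S=\ell(\ell+d-2)$ on $\mathcal H_\ell$. For the sphere $\Lambda=\mathbb N_0$. With Theorem 5 in mind, in §§2, 3 and 6 we use only that $\Lambda\subset[0,\infty)$ and
$$\#\{\ell\in\Lambda:\ell\le L\}\le C(1+L)^d,\qquad\sup|Y|\le C(1+\ell)^d\|Y\|\quad(Y\in\mathcal H_\ell).\tag{6}$$
The power $w(p)^\ell$ is defined by (5). In this section $c,C,N,K$ denote positive constants depending only on $d,k,\lambda,\Lambda$. We write
$$n=\ell+\rho,\qquad\mu=n(n-1).$$

Let $0\ne Y\in\mathcal H_\ell$. Then $q(r)Y(\omega)$ solves (C) if and only if $y=r^\rho q$ solves the first equation below. Likewise $hY$ solves (H) if and only if $y=h\sinh^\rho t$ solves the second:
$$y''+\Big(k^2+\frac{2k\lambda}r-\frac\mu{r^2}\Big)y=0,\qquad y''+\Big(\lambda^2-\frac\mu{\sinh^2t}\Big)y=0.\tag{7}$$
For both $q$ and $h$ the indicial roots at the origin are $\ell$ and $2-d-\ell$, with a logarithm when they coincide. So the bounded solutions are the multiples of
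$$q_\ell(r)=\frac{\Gamma(\rho)}{\Gamma(n)}\Big(\frac{ikr}2\Big)^\ell e^{ikr}M(n-i\lambda,2n,-2ikr),$$
$$h_\ell(w)=w^\ell(1-w^2)^{\frac d2-1}\,{}_2F_1\Big(\tfrac12+i\lambda,\tfrac12-i\lambda;\ell+\tfrac d2;-\frac{w^2}{1-w^2}\Big),\qquad w=\tanh\frac t2.$$
Up to constants, $r^\rho q_\ell$ is the regular Coulomb wave function, and $h_\ell$ is $(\sinh t)^{1-d/2}P^{1/2-n}_{-1/2+i\lambda}(\cosh t)$; see [DLMF, §§33.2, 14.3]. If $|w|<1$, then $\operatorname{Re}\frac{w^2}{1-w^2}>-\frac12$. Hence $w^{-\ell}h_\ell(w)$ is holomorphic in the unit disc.

For fixed parameters, Kummer's asymptotics [DLMF, 13.7.2] give a bound
$$|M(\cdot,\cdot,z)|\le(\text{polynomial in }|z|)\cdot\max(1,e^{\operatorname{Re}z}).$$
So $q_\ell$, $q_\ell'$ and $\psi_\theta$ grow at most like a power of $r$ times $e^{|\operatorname{Im}k|r}$. For $\psi_\theta$ this bound is uniform in $\theta$.

**Lemma 1.** For $\operatorname{Re}p>|\operatorname{Im}k|$,
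$$\frac1{\Gamma(\rho)}\int_0^\infty e^{-pr}q_\ell(r)r^{\rho-1}dr=G(p)h_\ell(w(p)).\tag{8}$$
For $r>0$ and $0<b<1$,
$$q_\ell(r)=\frac{\Gamma(\rho)r^{1-\rho}}{2\pi i}\int_{\gamma_b}e^{pr}G(p)h_\ell(w(p))\,dp.\tag{9}$$

*Proof.* By (7), the function $z=r^{\rho-1}q_\ell$ satisfies
$$(r^2z')'+(k^2r^2+2k\lambda r-\mu)z=0.$$
Let $Z(p)$ be the left side of (8). Both $r^2z$ and $r^2z'$ vanish at $0$, so integration by parts gives
$$((p^2+k^2)Z')'-2k\lambda Z'-\mu Z=0.$$

For large $p>0$ write $p=ik\coth t$, with $t$ small and complex. Then $w(p)=\tanh(t/2)$ and $(p^2+k^2)\partial_p=-ik\partial_t$. Also $G$ is a constant multiple of $e^{i\lambda t}\sinh^\rho t$. The equation becomes
$$Z_{tt}-2i\lambda Z_t-\frac{\mu}{\sinh^2t}Z=0.$$
Hence $e^{-i\lambda t}Z$ solves the second equation in (7), and $Z/G$ solves the same equation as $h_\ell$.

By Watson's lemma, $Z/G\sim(ik/2p)^\ell\sim w(p)^\ell$ as $p\to+\infty$. Solutions independent of $h_\ell$ are unbounded at $t=0$, so $Z/G=h_\ell$. Analytic continuation in $p$ gives (8).

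For large $|p|$, the right side of (8) is a convergent series $\sum_{j\ge0}a_jp^{-n-j}$. Watson's lemma identifies the coefficients of the everywhere convergent expansion
$$\frac{r^{\rho-1}q_\ell(r)}{\Gamma(\rho)}=\sum_{j\ge0}a_j\frac{r^{n+j-1}}{\Gamma(n+j)}.$$
For small $b$, we integrate termwise using Hankel's formula $\frac1{2\pi i}\int_{\gamma_b}e^{pr}p^{-z}dp=r^{z-1}/\Gamma(z)$, and obtain (9). By Cauchy's theorem the integral is independent of $b\in(0,1)$. ∎

**Lemma 2.** For all $\ell\in\Lambda$ and $0<|w|<1$:

(a) $|h_\ell(w)|\le C|w|^\ell(1-|w|)^{-N}$;

(b) $|h_\ell(w)|\ge\frac12|w|^\ell(1-|w|)^{d/2-1}$ whenever $\ell(1-|w|)\ge K$.

*Proof.* Let $H$ be the hypergeometric factor in $h_\ell$. Put $y=w^2/(1-w^2)$ and $\delta=1-|w|$. Then $|1-w^2|\ge\delta$, $|y|\le1/\delta$ and $\operatorname{Re}y>-\frac12$.

Choose $\alpha\in\{\frac12\pm i\lambda\}$ with $\alpha_0:=\operatorname{Re}\alpha\ge\frac12$, and let $\nu=\ell+\frac d2$. For large $\ell$, Euler's integral gives
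$$H-1=\frac{\Gamma(\nu)}{\Gamma(\alpha)\Gamma(\nu-\alpha)}\int_0^1x^{\alpha-1}(1-x)^{\nu-\alpha-1}\big((1+xy)^{\alpha-1}-1\big)dx.$$
On $\operatorname{Re}z\ge-\frac12$ we have $|(1+z)^{\alpha-1}-1|\le C(|z|+|z|^{1+\alpha_0})$. For fixed $j>0$, Stirling's formula gives
$$\frac{\Gamma(\nu)}{|\Gamma(\nu-\alpha)|}\int_0^1x^{\alpha_0+j-1}(1-x)^{\nu-\alpha_0-1}dx=\frac{\Gamma(\nu)\Gamma(\alpha_0+j)\Gamma(\nu-\alpha_0)}{|\Gamma(\nu-\alpha)|\,\Gamma(\nu+j)}=O(\ell^{-j}).$$
Therefore, for large $\ell$,
$$|H-1|\le C\big((\ell\delta)^{-1}+(\ell\delta)^{-1-\alpha_0}\big).$$
This proves (b) for large $K$, and it proves (a) for all but finitely many $\ell$. For each remaining $\ell$, the function $H$ is holomorphic on $\operatorname{Re}y\ge-\frac12$ and has a regular singularity at infinity. It is thus polynomially bounded in $y$, which gives (a). ∎

For $0<b\le1$ define
$$T(b)=\max_{|w|=b}\operatorname{Re}\Big[\frac{ik}2(w+w^{-1})\Big]=\sqrt{(\operatorname{Im}k)^2+\tfrac14|k|^2(b^{-1}-b)^2}.$$
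This function is continuous and strictly decreasing, and $T(\tanh(R/2))=\tau(R)$. Moreover,
$$c(1-b)^2\le T(b)-|\operatorname{Im}k|\le C(1-b)\qquad(\tfrac12\le b\le1).\tag{10}$$
With $w=w(p)$ we have $p=ik(1+w^2)/(2w)$ and $1\mp ik/p=(1\mp w)^2/(1+w^2)$. Consequently
$$c|w|^\rho(1-|w|)^N\le|G(p)|\le C(1-|w|)^{-N}.\tag{11}$$

**Lemma 3.** For all $\ell\in\Lambda$ and $0<b<1$,
$$|q_\ell(r)|\le Cb^{\ell-1}(1-b)^{-N}\,r\,e^{T(b)r}\quad(r\ge1),\qquad|q_\ell(r)|\le\frac{C^{\ell+1}}{\Gamma(n)}\quad(0<r\le1).$$

*Proof.* On $\gamma_b$ we have $|w(p)|\le b$. By Lemma 2(a) and (11), $|Gh_\ell|\le Cb^\ell(1-b)^{-N}$ there. The ellipse has length at most $2\pi|k|/b$, and $|e^{pr}|\le e^{T(b)r}$ on it. On each ray, $\int|e^{pr}||dp|\le1/r$. The first bound now follows from (9).

For the second bound, note that $|n-i\lambda+j|\le C(2n+j)$ for all $j\ge0$. The power series then gives $|M(n-i\lambda,2n,z)|\le e^{C|z|}$. ∎

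## 3. Proof of Theorem 1

Let $a=\tanh(R/2)\in(0,1]$. Let $\mathcal Y_a$ be the Fréchet space of sequences $(Y_\ell)$, $Y_\ell\in\mathcal H_\ell$, for which the norms $\sup_\ell b^\ell\|Y_\ell\|$, $0<b<a$, are finite. By (6), the norms $\sum_\ell b^\ell\sup|Y_\ell|$, $0<b<a$, define the same space and topology. We claim that
$$\psi(r\omega)=\sum_\ell q_\ell(r)Y_\ell(\omega),\qquad F(w\omega)=\sum_\ell h_\ell(w)Y_\ell(\omega)\tag{12}$$
define topological isomorphisms $\mathcal Y_a\to\mathcal C_{\tau(R)}$ and $\mathcal Y_a\to\mathcal E_R$.

**Convergence.** By Lemma 2(a), the second series converges uniformly for complex $|w|\le b$, for every $b<a$. Given $\tau'>\tau(R)$, choose $b<a$ with $T(b)<\tau'$. By Lemma 3, the first series converges in the norm $\sup e^{-\tau'|x|}|\psi|$. Both sums are solutions by elliptic regularity, and both maps are continuous. They are injective because the spaces $\mathcal H_\ell$ are orthogonal.

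**The inverse on the hyperbolic side.** Let $F\in\mathcal E_R$. Its projection onto $\mathcal H_\ell$ solves the radial equation and is bounded at the origin. So it equals $h_\ell Y_\ell$ for some $Y_\ell\in\mathcal H_\ell$. For $b<a$ and $\ell(1-b)\ge K$, Lemma 2(b) gives
$$\tfrac12b^\ell(1-b)^{d/2-1}\|Y_\ell\|\le\sup_{|u|=b}|F(u)|.\tag{13}$$

**The inverse on the Coulomb side.** Let $\psi\in\mathcal C_{\tau(R)}$. In the same way, its projections are $q_\ell Y_\ell$. Fix $b<a$. Choose $p$ on the ellipse $|w(p)|=b$ with $\operatorname{Re}p=T(b)>\tau(R)$. By (8),
$$|G(p)h_\ell(w(p))|\,\|Y_\ell\|\le\frac1{\Gamma(\rho)}\int_0^\infty e^{-T(b)r}\|\psi(r\,\cdot)\|\,r^{\rho-1}dr.$$
For $\ell(1-b)\ge K$, Lemma 2(b) and (11) therefore give
$$c\,b^{\ell+\rho}(1-b)^N\|Y_\ell\|\le\int_0^\infty e^{-T(b)r}\|\psi(r\,\cdot)\|\,r^{\rho-1}dr.\tag{14}$$

The right sides of (13) and (14) are continuous seminorms on $\mathcal E_R$ and $\mathcal C_{\tau(R)}$. For fixed $b$, only finitely many $\ell$ are excluded. Each of those $Y_\ell$ is controlled by evaluating at a radius where $h_\ell$, or $q_\ell$, does not vanish.

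Thus $(Y_\ell)$ lies in $\mathcal Y_a$ and depends continuously on $F$, or on $\psi$. A function is determined by its projections, so the claim follows.

**The map and its formulas.** Define $\mathcal V\psi=F$ by (12). Multiply (8) and (9) by $Y_\ell(\omega)$ and sum over $\ell$. The convergence proved above allows us to exchange sums and integrals. This gives (a) and (b).

**Moderate growth.** We show that each bound in (c) is equivalent to polynomial growth of $\|Y_\ell\|$.

Suppose $\|Y_\ell\|$ grows polynomially. By (6), $\sum b^\ell\sup|Y_\ell|\le C(1-b)^{-m}$ for some $m$. Lemma 2(a) gives the bound for $F$. Lemma 3 with $b=1-\frac1{2r}$ for $r\ge1$, together with (10), gives the bound for $\psi$.

Conversely, for $\ell\ge2K$ take $b=1-K/\ell$, so that $b^\ell\ge4^{-K}$. If $F$ satisfies its bound, the right side of (13) is $O(\ell^m)$. If $\psi$ satisfies its bound, with $m\ge0$, then by (10) the right side of (14) is at most
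$$C\int_0^\infty e^{-cr/\ell^2}(1+r)^mr^{\rho-1}dr=O(\ell^{2m+2\rho}).$$
In either case $\|Y_\ell\|$ grows polynomially. ∎

## 4. Proof of Theorem 2

**Plane waves.** Put $z=ik(|x|-x\cdot\theta)$ and $M=M(i\lambda,\rho,z)$. Then
$$\Big(\Delta+k^2+\frac{2k\lambda}{|x|}\Big)\psi_\theta=\frac{2ik}{|x|}e^{ikx\cdot\theta}\big(zM''+(\rho-z)M'-i\lambda M\big)=0.$$
So $\psi_\theta$ and all $P_CY$, $Y\in\mathcal H_\ell$, lie in $\mathcal C_{|\operatorname{Im}k|}$.

For large $p>0$ put $v=ik/p=2w/(1+w^2)$, where $w=w(p)$. Termwise integration of Kummer's series gives
$$\frac1{\Gamma(\rho)}\int_0^\infty e^{-pr}\psi_\theta(r\omega)r^{\rho-1}dr=p^{-\rho}(1-v)^{-i\lambda}(1-v\,\omega\cdot\theta)^{-\sigma}.$$
The holomorphic extension of $e_\theta$ along the ray is
$$e_\theta(w\omega)=\Big(\frac{1-w^2}{1-2w\,\omega\cdot\theta+w^2}\Big)^\sigma=(1-v^2)^{\sigma/2}(1-v\,\omega\cdot\theta)^{-\sigma}.$$
So the integral equals $G(p)e_\theta(w\omega)$. Integrating against $Y(\theta)$ and comparing with (1), we obtain $\mathcal VP_CY=P_HY$.

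**Multipliers.** By the Funk–Hecke formula and §2, $P_HY=\beta_\ell h_\ell Y$ for a constant $\beta_\ell$. The coefficient of $w^\ell$ in $e_\theta(w\omega)$ is $2^\ell(\sigma)_\ell(\omega\cdot\theta)^\ell/\ell!$ plus a polynomial of lower degree in $\omega\cdot\theta$. Also
$$\int_S(\omega\cdot\theta)^\ell Y(\theta)\,d\theta=\frac{\ell!}{2^\ell(d/2)_\ell}Y(\omega).$$
Hence
$$P_HY=\beta_\ell h_\ell Y,\qquad P_CY=\beta_\ell q_\ell Y,\qquad\beta_\ell=\frac{(\sigma)_\ell}{(d/2)_\ell}.\tag{15}$$

**Parts (a) and (b).** We use the standard description of hyperfunctions by their spherical harmonic components [Mo]. The map $f\mapsto(f_\ell)$ identifies hyperfunctions with $\mathcal Y_1$, and distributions with the sequences of polynomial growth. Moreover, $\langle f,g\rangle=\sum_\ell\int_Sf_\ell g$ for real-analytic $g$.

It follows that $P_Cf$ and $P_Hf$ are the two series (12) with $Y_\ell=\beta_\ell f_\ell$. If $\sigma\notin-\mathbb N_0$, then $\beta_\ell$ never vanishes and $|\beta_\ell|\asymp(1+\ell)^{\operatorname{Re}\sigma-d/2}$. If $\sigma\in-\mathbb N_0$, then $\beta_\ell=0$ for $\ell>-\sigma$. Both parts now follow from §3.

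**Part (c).** On solutions, $A_j$ acts as $(x\cdot\nabla+\rho)\partial_j+k^2x_j+k\lambda x_j/|x|$. Let $\Theta_j=\sigma\theta_j-(\nabla_S)_j$, acting in $\theta$, where $\nabla_S$ is the tangential gradient. We have
$$\partial_j\psi_\theta=ike^{ikx\cdot\theta}\big(\theta_jM+(x_j/|x|-\theta_j)M'\big).$$
Apply $x\cdot\nabla+\rho$ and eliminate $M''$ by Kummer's equation. This gives
$$A_j\psi_\theta=ike^{ikx\cdot\theta}\big[\sigma\theta_jM-ik(x_j-\theta_j\,x\cdot\theta)(M-M')\big]=ik\,\Theta_j\psi_\theta.$$

In hyperboloid coordinates $(U_0,U)=(1+|u|^2,2u)/(1-|u|^2)$, we have $e_\theta=(U_0-U\cdot\theta)^{-\sigma}$ and $X_j=U_0\partial_{U_j}+U_j\partial_{U_0}$. Therefore
$$X_je_\theta=\sigma(\theta_jU_0-U_j)(U_0-U\cdot\theta)^{-\sigma-1}=\Theta_je_\theta.$$

Integrate both identities against $Y(\theta)$ and use (a) and (15). If $\sigma\notin-\mathbb N_0$, we obtain $A_j=ik\mathcal V^{-1}X_j\mathcal V$ on each $q_\ell Y$. The right side is continuous on $\mathcal C_{\tau(R)}$, since $X_j$ is a Killing field. By elliptic estimates, convergence in $\mathcal C_{\tau(R)}$ implies convergence in $C^\infty(\mathbb R^d\setminus\{0\})$. The identity therefore extends to all sums (12).

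If $\sigma\in-\mathbb N_0$, apply this result to $(-k,-\lambda)$, which is not exceptional. That substitution preserves (C), $A_j$ and $h_\ell$, and multiplies $q_\ell$ by $(-1)^\ell$. It thus composes $\mathcal V$ with the reflection $u\mapsto-u$, which changes the sign of $X_j$. The same identity follows. ∎

## 5. Proof of Theorem 3

Let $k>0$. For $s>0$ and $\zeta\ge0$, define $Q$, $\varphi\in(0,\pi)$ and $t\ge0$ by
$$Q=(s+ik)^2+\zeta^2=|Q|e^{i\varphi},\qquad|Q|\cosh t=s^2+k^2+\zeta^2,\qquad|Q|\sinh t=2k\zeta.$$
These are consistent because $|Q|^2=(s^2+k^2+\zeta^2)^2-4k^2\zeta^2$. The Hankel transform
$$\mathsf H_\ell g(\zeta)=\int_0^\infty g(r)(r\zeta)^{1-d/2}J_{n-1/2}(r\zeta)\,r^{d-1}dr$$
is unitary on $L^2(r^{d-1}dr)$.

**Lemma 4.** For every real $\ell\ge0$, every $\lambda\in\mathbb C$ and all $s,\zeta>0$,
$$\mathsf H_\ell\big[r^{-1}e^{-sr}q_\ell\big](\zeta)=i^\ell(2\pi)^{-d/2}c_d\,|Q|^{-\rho}e^{-\lambda\varphi}h_\ell\big(\tanh\tfrac t2\big).\tag{16}$$

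*Proof.* First let $\lambda$ be real, and put
$$I(t)=\int_{\mathbb R}\frac{e^{i\lambda\eta}\,d\eta}{(\cosh\eta+\cosh t)^n}.$$
The number $I(0)$ is a positive multiple of $|\Gamma(n+i\lambda)|^2$. The Legendre integral [DLMF, 14.12.4] gives
$$h_\ell(\tanh\tfrac t2)=(\tfrac12\sinh t)^\ell\,I(t)/I(0).$$
Euler's integral for $M$, written with $x=\tanh(\eta/2)$, gives
$$q_\ell(r)=\frac{\Gamma(\rho)}{\Gamma(n)I(0)}\Big(\frac{ikr}2\Big)^\ell\int_{\mathbb R}\frac{e^{ikrx}e^{i\lambda\eta}}{(1+\cosh\eta)^n}\,d\eta.$$

By [GR, 6.623.1], for $\operatorname{Re}z>0$,
$$\mathsf H_\ell[r^{\ell-1}e^{-zr}](\zeta)=\frac{2^{n-1/2}\Gamma(n)\,\zeta^\ell}{\sqrt\pi\,(z^2+\zeta^2)^n}.$$
We take $z=s-ikx$, for which
$$z^2+\zeta^2=\frac{|Q|\big(\cosh(\eta-i\varphi)+\cosh t\big)}{1+\cosh\eta}.$$
By Fubini's theorem, the left side of (16) equals
$$i^\ell(2\pi)^{-d/2}c_d\,\frac{(k\zeta)^\ell}{|Q|^nI(0)}\int_{\mathbb R}\frac{e^{i\lambda\eta}\,d\eta}{(\cosh(\eta-i\varphi)+\cosh t)^n}.$$
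In the strip $|\operatorname{Im}\eta|<\pi$, the function $\cosh\eta+\cosh t$ avoids $(-\infty,0]$. So we may shift the contour by $i\varphi$, and the last integral is $e^{-\lambda\varphi}I(t)$. Since $k\zeta/|Q|=\frac12\sinh t$, this proves (16) for real $\lambda$.

For $s>2k$, both sides of (16) are entire in $\lambda$, because $|M(n-i\lambda,2n,-2ikr)|\le M(n+|\lambda|,2n,2kr)$. For fixed $\lambda$, both sides are real-analytic in $s>0$. The general case follows. ∎

On $\mathbb R^d$, the Fourier transform of $g(r)Y(\omega)$ is $(2\pi)^{d/2}i^{-\ell}(\mathsf H_\ell g)Y$. For $\psi\in\mathcal C_0$, we sum (16) over the series (12), with $\zeta=|\xi|$, and obtain
$$\int_{\mathbb R^d}\psi(x)e^{-s|x|-ix\cdot\xi}\frac{dx}{|x|}=c_d|Q|^{-\rho}e^{-\lambda\varphi}F\Big(\frac{2k\xi}{|Q|+s^2+k^2+|\xi|^2}\Big).$$

Now apply $-\partial_s$ and let $s\downarrow0$. Where $|\xi|\ne k$, both $|Q|$ and the argument of $F$ are smooth and even in $s$. The angle $\varphi$ is smooth up to $s=0$, and there $\partial_s\varphi=2k/(|\xi|^2-k^2)$.

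At $s=0$ and $|\xi|>k$, we have $\varphi=0$ and the argument of $F$ is $k\xi/|\xi|^2$. At $s=0$ and $|\xi|<k$, we have $\varphi=\pi$ and the argument is $\xi/k$. This gives the stated formula. ∎

## 6. Proofs of Theorems 4 and 5

**Proof of Theorem 4(a).** Note that $\tau(R)=s$. Apply Plancherel's theorem for $\mathsf H_\ell$ to (16). Use $\zeta/|Q|=\sinh t/(2k)$ and $(2\pi)^{-d}c_d^2(2k)^{1-d}=\kappa$. The result is
$$\int_0^\infty|q_\ell|^2e^{-2sr}r^{d-3}dr=\kappa\int_0^\infty e^{-2\varphi\operatorname{Re}\lambda}\,|h_\ell(\tanh\tfrac t2)|^2\sinh^{d-1}t\;d\zeta.\tag{17}$$
The only case in which $r^{-1}e^{-sr}q_\ell$ is not square integrable is $d=2$, $\ell=0$. Both sides are then infinite, since $t\sim2k/\zeta$ as $\zeta\to\infty$.

We have $\tanh t=2k\zeta/(s^2+k^2+\zeta^2)$. As $\zeta$ runs from $0$ to $\infty$, $t$ increases from $0$ to $R$ and then decreases to $0$. The two inverse branches are $\zeta_-$ and $\zeta_+$. So the right side of (17) equals
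$$\kappa\int_0^R|h_\ell(\tanh\tfrac t2)|^2\,m_R(t)\sinh^{d-1}t\,dt.$$
Multiplying by $|S|\,\|Y_\ell\|^2$ and summing gives (3).

By interior elliptic estimates, any Coulomb solution in $L^2(e^{-2s|x|}|x|^{-2}dx)$ belongs to $\mathcal C_s$. Theorem 1 and (3) thus give a surjective isometry between the stated spaces.

The weight $m_R$ is positive and continuous on $(0,R)$. Integrating Lemma 2(b) over annuli shows that the weighted norm of $F$ controls every norm of $(Y_\ell)$ in $\mathcal Y_a$. Hence both spaces are complete. ∎

**Proof of Theorem 4(b).** Put $\beta_\ell=\frac{\Gamma(\sigma+\ell)\Gamma(d/2)}{\Gamma(\sigma)\Gamma(d/2+\ell)}$ and $f_\ell=Y_\ell/\beta_\ell$, in agreement with (15). Consider
$$y_C(r)=\beta_\ell r^\rho q_\ell(r),\qquad y_H(r)=\beta_\ell h_\ell(\tanh\tfrac r2)\sinh^\rho r.$$
The expansions [DLMF, 13.7.2, 15.8.2] may be differentiated. Together with the duplication formula they give, as $r\to\infty$,
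$$y_C=\sum_\pm a_\pm e^{\pm i(kr+\lambda\log r)}+o(1),\qquad y_H=\sum_\pm b_\pm e^{\pm i\lambda r}+o(1),$$
where
$$|a_\pm|=\alpha_C:=\frac{\Gamma(2\rho)e^{-\pi\lambda/2}}{(2k)^\rho|\Gamma(\sigma)|},\qquad|b_\pm|=\alpha_H:=\frac{\Gamma(2\rho)|\Gamma(i\lambda)|}{2^\rho\Gamma(\rho)|\Gamma(\sigma)|}.$$
These moduli do not depend on $\ell$. Since $|\Gamma(i\lambda)|^2=\pi/(\lambda\sinh\pi\lambda)$, we have $\alpha_C^2/\alpha_H^2=\kappa\lambda(1-e^{-2\pi\lambda})$.

Let $(y,\alpha)$ denote either pair. For each $\ell$ we have $\frac1L\int_0^L|y|^2\to2\alpha^2$. The corresponding average in (4) is
$$|S|\sum_\ell\|f_\ell\|^2\,\frac1L\int_0^L|y|^2dr.$$
If $\sum\|f_\ell\|^2=\infty$, this tends to infinity by Fatou's lemma. Otherwise (4) follows by dominated convergence, once we bound $\frac1L\int_0^L|y|^2$ uniformly. It suffices to do so when $n>1$, which excludes only finitely many $\ell$.

Both equations in (7) have the form $gy''+(1-W)y=0$. With $\lambda_\pm=\max(\pm\lambda,0)$, the coefficients are respectively
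$$g=\frac r{k^2r+2k\lambda_+},\quad W=\frac{\mu+2k\lambda_-r}{k^2r^2+2k\lambda_+r};\qquad\qquad g=\frac1{\lambda^2},\quad W=\frac\mu{\lambda^2\sinh^2r}.$$
In both cases $g$ is positive and nondecreasing, and $rW$ is positive and nonincreasing. So the energy $E=g|y'|^2+(1-W)|y|^2$ satisfies
$$E'=g'|y'|^2-W'|y|^2\ge W|y|^2/r\ge0.$$
Also $E(0+)=0$ because $n>1$, and $E(\infty)=4\alpha^2$. Therefore $|y|^2\le E+W|y|^2\le(rE)'$, and
$$\frac1L\int_0^L|y|^2dr\le E(L)\le4\alpha^2.$$
This is the required bound. ∎

**Proof of Theorem 5.** Write the eigenvalues of $D$ as $\ell(\ell+d-2)$ with $\ell\in\Lambda\subset[0,\infty)$. Let $\mathcal H_\ell$ be the corresponding eigenspaces. Weyl's law and Sobolev embedding give (6), and separation of variables gives the same equations (7).

Lemmas 1–4 were proved for real $\ell$. Section 3 and the two proofs above use only these lemmas, the radial equations, (6), orthogonality and interior elliptic estimates. Those estimates are uniform on $\{r\ge1\}$, since there the coefficients are uniformly bounded in charts of a fixed size. The proofs therefore apply unchanged, with $|S|$ replaced by the volume of $\Sigma$. ∎
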